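# Gapped quantum loop gases have fugacity ±1

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum loop gas assigns an amplitude $d$ to each closed loop. We prove that for every complex $d\neq0,\pm1$, no finite-range Hamiltonian has a bulk gap above the honeycomb loop gas, even if the wavefunction carries an arbitrary short-range Jastrow factor. The Hamiltonian may be frustrated and inhomogeneous. Earlier arguments were restricted to $|d|\le\sqrt2$ and relied on numerical data or predicted critical behavior. Ours needs no knowledge of the phase diagram: long loops contradict the decay of correlations, while short loops allow soft droplet excitations. On a torus, the number of levels below any fixed excitation energy diverges.

---

Non-Abelian anyons can protect quantum information only in the presence of an energy gap. It is therefore important to know which of the wavefunctions proposed for them are gapped ground states of local interactions.

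Quantum loop gases are the simplest such proposal [1]. Their basis states are collections of non-intersecting loops, and each loop contributes a factor $d$ to the amplitude. For $d=1$ and $d=-1$ one obtains the toric code [2] and the double semion model [1,3], both gapped and Abelian. The values $d=2\cos[\pi/(k+2)]$ with $k\ge2$ were candidates for doubled SU(2)$_k$ order. The squared amplitudes are the weights of the O($n$) loop model with $n=|d|^2$, which is expected to be critical for $n\le2$ and to have short loops for $n>2$ [4].

Freedman, Nayak and Shtengel argued that Hamiltonians which never reconnect loops are gapless in the critical range [5]. Troyer, Trebst, Shtengel and Nayak [6] extended the claim to all local Hamiltonians for $1<d\le\sqrt2$, on the basis of a numerically observed power law in plaquette-flip correlations. Dai and Nahum [7] expressed reconnection correlators as watermelon probabilities for complex $|d|\le\sqrt2$, and obtained their decay from Coulomb-gas exponents. These arguments take criticality as an input, so they do not apply to short loops, which are expected for all $k\ge3$. For short loops the closest results concern $d=1$ with a string tension. There Sahay *et al.* [8] excluded a gap on tori under assumptions about the aspect ratio, whereas Manoj, Weinstein and Alicea [9] obtained a gap using interactions of infinite range.

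In this paper we prove the no-go statement of Ref. [6] for finite-range interactions and extend it to every complex $d\neq0,\pm1$. The result concerns the bulk gap above a single state, so it does not depend on boundaries, topological sectors or other ground states.

***Loop gas states.—*** Place a qubit on each edge of the honeycomb lattice, recording whether the edge is occupied. We consider

$$|\Psi\rangle\propto\sum_{\mathcal L}d^{\ell(\mathcal L)}\prod_p w_p(\mathcal L)\,|\mathcal L\rangle ,\qquad d\ne0, \tag{1}$$

where $\ell(\mathcal L)$ counts the loops of $\mathcal L$ and $p$ runs over plaquettes. The $w_p$ are translates of one nowhere-vanishing complex function of finitely many edges. The $d$-isotopy state of Ref. [6] has $w=1$. A general $w$ allows string tension, bending energy, and different fugacities for small loops.

The plaquettes form a triangular lattice, which we identify with $\mathbb Z^2$ with neighbors $\pm(1,0),\pm(0,1),\pm(1,-1)$. Write $B_s(x)=x+[-s,s]^2$ and $B_s=B_s(0)$. Loops are the domain walls of spins $\sigma_x=\pm1$ on the plaquettes. A *strand* is a loop or an infinite domain wall, and a *segment* is a piece of a strand. A function is *even* if it is invariant under $\sigma\to-\sigma$. Let $\sigma^y$ be $\sigma$ flipped at $y$, and put $\nabla_yf=f(\sigma^y)-f(\sigma)$.

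Take a box $B$ and a spin configuration $\eta$ that is constant far away. Freezing the spins outside $B$ to $\eta$ in (1) gives a unit vector $\psi_B^\eta$ of the edges bordering plaquettes of $B$. It also gives a law $\mu_B^\eta\propto|\Psi|^2$ for the spins in $B$. Both depend only on $\eta$ near $B$ and on how the outside strands pair their ends, so there are finitely many for each $B$.

A *loop gas state* is a state $\rho$ of the infinite lattice whose restriction to every box is a mixture of the $\psi_B^\eta$. Every thermodynamic limit of (1) on planar domains is of this kind. A *loop measure* is a law whose restriction to every box is a mixture of the $\mu_B^\eta$. Both classes are closed under translations and limits. Applying the definition to larger boxes shows that conditioning a loop measure on spins outside $B$ gives a mixture of $\mu_B^\eta$ with $\eta$ matching those spins near $B$. Measuring the edges in $\rho$ and choosing the overall sign at random gives a flip-symmetric loop measure $\mu$.

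Changing $k$ edges changes $\ell$ by at most $k$. Hence loop measures have *finite energy*: one spin flip changes any probability by a factor of at most $e^\kappa$, with $\kappa=\kappa(d,w)$. This property survives conditioning and limits.

By the Burton–Keane theorem [10], a translation-invariant law with finite energy has almost surely at most one infinite cluster of each sign. It therefore has *at most one infinite strand*, since two would separate three infinite clusters.

***Hamiltonians.—*** Let $H=\sum_ph_p$, where the $h_p$ are Hermitian, uniformly bounded, and supported within a fixed distance of $p$. We call $\rho$ a *gapped ground state* if, for some $\Delta>0$ and all local $A$,

$$\rho(A^\dagger[H,A])\ge\Delta\left(\rho(A^\dagger A)-|\rho(A)|^2\right). \tag{2}$$

This says that $\rho$ is the unique ground state in its own GNS representation, with gap at least $\Delta$. It allows topological degeneracy, broken symmetry and gapless edges.

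**Theorem.** *If $d\neq0,\pm1$, no loop gas state is a gapped ground state of any such $H$.*

The toric code and the double semion model show that the exceptions $d=\pm1$ are necessary.

We use two consequences of (2). Below, $C$ and $c$ are positive constants that may change from line to line. The first consequence is exponential clustering (Ref. [11], and Theorem 4.1 of Ref. [12]). For operators supported on finite sets $X$ and $Y$,

$$|\rho(AA')-\rho(A)\rho(A')|\le C\|A\|\|A'\|\,|X||Y|\,e^{-\mathrm{dist}(X,Y)/\xi}. \tag{3}$$

We may take $\xi\ge1$. An even function of a connected set of spins is a function of the edges between them, so (3) applies to such functions.

The second is a Poincaré inequality for real even local functions:

$$\mathrm{Var}_\mu f\le C_P\sum_y\mu\big((\nabla_yf)^2\big). \tag{4}$$

To derive it, note that a ground state is stationary, so $\rho(f[H,f])=\frac12\sum_p\rho([f,[h_p,f]])$. In a state $\psi_B^\eta$ with $B$ large, the $p$-th term is at most

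$$\|h_p\|\sum_{\sigma,\sigma'}|\psi(\sigma)\psi(\sigma')|\,\big(f(\sigma)-f(\sigma')\big)^2 ,$$

where $\sigma$ and $\sigma'$ differ only in a box of fixed size around $p$. Pass from $\sigma$ to $\sigma'$ by single flips and use finite energy. Together with (2), this gives (4).

***Boundary conditions.—*** The weight $d^\ell$ is nonlocal, so we first bound the influence of a boundary condition. A *collar* is a set $B_{t+r}\setminus B_t$, or a translate of one. We take $r\ge2$ large enough that no $w_p$ involves both $B_t$ and the exterior of $B_{t+r}$. Let $N$ count the segments crossing from the boundary of the inner square $[-t-1,t+1]^2$ to that of the outer square $[-t-r,t+r]^2$. This number depends only on the spins in the collar.

**Lemma 1.** *If $\eta$ and $\eta'$ differ at $D$ sites of the collar, then, after enlarging $\kappa$,*

$$\mu_{B_t}^{\eta}\le e^{\kappa(D+N(\eta))}\mu_{B_t}^{\eta'}.$$

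*In particular, any two loop measures satisfy $\nu\le e^{Ct}\mu$ on $B_t$.*

*Proof.* Making $\eta'$ agree with $\eta$ on the collar changes all weights by at most $e^{CD}$. The Jastrow factors involving $B_t$ then coincide. Sort the loops into three classes. Those that miss the inner square do not depend on the spins in $B_t$. Those that meet it but stay inside the outer square are the same for both boundary conditions. Each remaining loop contains at least two crossing segments, so there are at most $N/2$ of them. The logarithm of the ratio of the two weights thus varies by at most $CN$ with the spins in $B_t$. For the last claim, fix $r$ and use $D,N\le Ct$. ∎

**Lemma 2.** *For each $\epsilon>0$ there are $r,C,c$ such that $\Pr(N>\epsilon t)\le Ce^{-ct}$ for every law with finite energy constant $\kappa$.*

*Proof.* Let $N_y\le Ck$ be the maximal number of disjoint segments from $B_k(y)$ to the boundary of $B_{2k}(y)$. We claim that $\mathbb E N_y=o(k)$, uniformly over such laws.

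Otherwise there are $\epsilon'>0$ and a sequence of laws, with $k\to\infty$, for which $N_y\ge\epsilon'k$ has probability bounded below. On this event each square about $y$ of radius between $5k/4$ and $7k/4$ is crossed by all $N_y$ segments. Choose one crossing point per segment. The perimeter is at most $14k$, so at least half of the gaps between consecutive points are at most $28/\epsilon'$. Hence a positive fraction of the sites $z$ in this annulus lie within a fixed distance of two disjoint segments, each extending a distance $k/4$ in both directions.

Average the law over translations by these annulus sites, and take a subsequential limit. The limit is translation invariant, has finite energy, and has two infinite strands with positive probability. This contradicts the Burton–Keane theorem and proves the claim.

Now take $r=4k+1$, and cover the midline of the collar by at most $Ct/k$ boxes $B_k(y)$ centered on it. Then $N\le\sum_yN_y$. The boxes $B_{2k}(y)$ split into a bounded number of families of disjoint boxes. Within a family, the claim also holds conditionally on the preceding boxes. For large $k$, Azuma's inequality gives the result. ∎

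***Droplets.—*** We now show that a gap is incompatible with coexisting phases. The idea of forcing a droplet of one phase into another with a trial function is due, for the Ising model, to Bodineau and Martinelli [13], following a suggestion of Yau. Here we lack both monotonicity and a description of the phases. We begin with a variant of the Aida–Stroock argument [14].

**Lemma 3.** *Assume (4). For a local function $F$, even if (4) requires it, let $\mu_a\propto e^{aF}\mu$. Given $\lambda>0$, set $a_0=1/(\lambda\sqrt{2C_P})$. Suppose that $a_0|\nabla_yF|\le1$ for all $y$, and that $\sum_y\mu_a((\nabla_yF)^2)\le\lambda^2$ for $0\le a\le a_0$. Then*

$$\mu\big(e^{a_0(F-\mu(F))}\big)\le e^2 .$$

*Proof.* Let $Z(a)=\mu(e^{aF})$. Applying (4) to $e^{aF/2}$ gives $Z(a)-Z(a/2)^2\le C_Pa^2\lambda^2Z(a)$. Iterating,

$$Z(a_0)\le e^{a_0\mu(F)}\prod_{j\ge0}\left(1-\tfrac12 4^{-j}\right)^{-2^j}\le e^{a_0\mu(F)+2}.\qquad∎$$

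**Proposition 4.** *Let $\mu$ and $\nu$ be loop measures. Suppose that $\mu$ obeys (4) for all local functions, and (3) for functions of the spins in boxes and collars. Then every local function $g$, with translates $g_y$, satisfies*

$$\lim_{L\to\infty}\frac1{|B_L|}\sum_{y\in B_L}|\mu(g_y)-\nu(g_y)|=0. \tag{5}$$

*If $\mu$ is flip symmetric and the hypotheses hold only for even functions, then (5) holds for even $g$.*

*Proof.* In the second case every function and event constructed below is even, so one proof covers both. Assume $|g|\le1$. Fix $\theta>0$ and a number of scales $K$, and set $s_k=4^ks_0$. Parameters are chosen in this order: $\theta$; then $\gamma,\epsilon,r,\delta$, defined below; then $K$; then a large even $s_0$; and finally $L\to\infty$.

*Step 1: good configurations.* Let $\alpha_y$ be the sign of $\nu(g_y)-\mu(g_y)$. Let $G_0(x)$ be the event that the average of $\alpha_y(g_y-\mu(g_y))$ over $y\in B_{s_0/2}(x)$ is at most $\theta$. One flip changes this average by $O(s_0^{-2})$. Lemma 3, with $\lambda=O(1/s_0)$, gives

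$$\mu(G_0(x)^c)\le e^{-\gamma s_0}$$

for large $s_0$, with some $\gamma=\gamma(g,\theta)>0$. We may assume $\gamma\le1/(6\xi)$. Put $\epsilon=\gamma/(16\kappa)$, take $r$ from Lemma 2, and put $\delta=\epsilon/(6r)$.

For $k\ge1$, consider the collars $A_t=B_{t+r}(x)\setminus B_t(x)$ with $s_k/2\le t\le s_k-r$. Let $G_k(x)$ be the set of configurations $\tau$ on $B_{s_k}(x)$ such that

$$\mu\big(G_{k-1}(x)^c\,\big|\,\tau\text{ on }A_t\big)\le2e^{-\gamma s_{k-1}}\quad\text{for all these }t. \tag{6}$$

We show by induction that $\mu(G_k(x)^c)\le e^{-\gamma s_k}$. Let $T$ be the event that (6) fails for a given $t$. Its covariance with $G_{k-1}(x)^c$ is at least $e^{-\gamma s_{k-1}}\mu(T)$. By (3), the covariance is at most $Cs_k^4e^{-s_k/4\xi}$. Summing over $t$ gives

$$\mu(G_k(x)^c)\le Cs_k^5e^{\gamma s_k/4-s_k/4\xi}\le e^{-\gamma s_k}.$$

*Step 2: nearly good implies good at the scale below.* Let $u_k(x)$ be the Hamming distance from the configuration on $B_{s_k}(x)$ to $G_k(x)$, divided by $\delta s_k^2$. Call $k\ge1$ a *failure* at $x$ if $u_k(x)\le2$ and $u_{k-1}(x)>0$. We claim that a failure has probability at most $K^{-2}$ under $\mu^\zeta_{B_{s_k}(x)}$, for every boundary condition $\zeta$.

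There are at least $s_k/3r$ disjoint collars $A_t$. If $u_k\le2$, then on one of them the configuration differs from some $\tau\in G_k$ at no more than $6\delta rs_k=\epsilon s_k$ sites. By Lemma 2, all collars have $N\le\epsilon s_k$, except with probability $Cs_ke^{-cs_k}$.

Fix $t$ and condition on spins outside $B_t(x)$ for which $A_t$ has both properties. The law $\mu(\,\cdot\,|\tau\text{ on }A_t)$ on $B_t(x)$ is a mixture of laws whose boundary conditions equal $\tau$ on the collar. By Lemma 1 and (6), the conditional probability of $G_{k-1}^c$ is therefore at most

$$e^{2\kappa\epsilon s_k}\cdot2e^{-\gamma s_k/4}=2e^{-\gamma s_k/8}.$$

Summing over $t$ proves the claim for large $s_0$.

*Step 3: the trial function.* Define

$$F=\frac1K\sum_{x\in B_L}\sum_{k=1}^K\min\{u_k(x),1\}.$$

A flip changes $u_k(x)$ by at most $1/(\delta s_k^2)$, and affects at most $5s_k^2$ centers $x$. Thus $|\nabla_yF|\le5/\delta$.

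Call $k$ *marginal* at $x$ if $0<u_k(x)\le2$. A flip changes $\min\{u_k(x),1\}$ only if $k$ is marginal before or after the flip. Going down from a marginal scale, $u$ vanishes until a failure occurs. So the number of marginal scales at $x$ is at most one plus the number of failures.

Let $a=O(1/L)$ and let $L$ be large. Conditional laws in the boxes $B_{s_k}(x)$ under $\mu_a$ are then within a factor 2 of those under $\mu$. By Step 2, the expected number of marginal scales at $x$ is at most 3. Using finite energy for the flipped configurations,

$$\sum_y\mu_a\big((\nabla_yF)^2\big)\le\frac5\delta\sum_y\mu_a(|\nabla_yF|)\le\frac{CL^2}{\delta^2K}.$$

Lemma 3 therefore applies with $a_0=c\,\delta\sqrt K/L$, where $c$ does not depend on $K$ or $s_0$.

*Step 4: comparison.* By Lemma 1, $\nu\le e^{CL}\mu$ on $B_{2L}$. Jensen's inequality and Lemma 3 give

$$a_0\nu(F)\le\log\nu(e^{a_0F})\le CL+2+a_0\mu(F).$$

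Step 1 gives $\mu(F)\le|B_L|e^{-\gamma s_0}$. For large $s_0$ it follows that $\nu(F)\le C|B_L|/(\delta\sqrt K)$.

If $G_0(x)$ does not hold and there is no failure at $x$, then $u_k(x)>2$ for every $k\ge1$. Hence

$$\frac1{|B_L|}\sum_{x\in B_L}\nu(G_0(x)^c)\le\frac{\nu(F)}{|B_L|}+\frac1K\le\frac C{\delta\sqrt K}.$$

By the choice of $\alpha_y$, the average of $|\mu(g_y)-\nu(g_y)|$ over $B_{s_0/2}(x)$ is at most $\theta+2\nu(G_0(x)^c)$. The upper limit in (5) is thus at most $\theta+C/(\delta\sqrt K)$. Let $K\to\infty$ and then $\theta\to0$. ∎

***Loop surgery.—*** The condition $d\ne\pm1$ enters only now. That reconnection operators detect long strands is the mechanism of Refs. [6,7]. We need an exact version in which no cancellation can occur.

Call $p$ *four-legged* if exactly four of the six edges leaving its hexagon are occupied. Its neighbors then form two plus arcs and two minus arcs. Let $\mathcal W_{pq}$ be the event that $p$ and $q$ are four-legged, and that the arcs at $p$ are joined one-to-one to the arcs at $q$ by paths of constant spin avoiding $p$ and $q$.

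**Lemma 5.** *If $d\ne\pm1$, there are translates $O_p$ of a local operator such that, in every loop gas state, $\rho(O_p)=0$ and*

$$\rho(O_pO_q)\ge c\,\mu(\mathcal W_{pq})$$

*for all sufficiently distant $p$ and $q$.*

*Proof.* Given four occupied legs, the hexagon has two allowed states. They are exchanged by flipping $\sigma_p$, and we label them $|0\rangle,|1\rangle$ by the occupation of a fixed edge. On each such pair define

$$o_p=(\mathsf M^{-1})^\dagger|0\rangle\langle1|\,\mathsf M^{-1},\qquad \mathsf M=\begin{pmatrix}d&1\\1&d\end{pmatrix},$$

and let $o_p$ vanish on all other basis states. Let $W_p$ be the product of the Jastrow factors involving the hexagon, and set $O_p=(W_p^{-1})^\dagger o_pW_p^{-1}$. The factors $W_p^{-1}$ remove $w$ from the computation. It suffices to work in a vector $\psi_B^\eta$, with all spins other than $\sigma_p$ and $\sigma_q$ fixed.

The four legs are paired outside the hexagon in one of two planar ways, and the flip exchanges the two pairings inside. So the flip changes $\ell$ by $\pm1$. The two amplitudes are therefore proportional to a column of $\mathsf M$, in which $o_p$ has zero expectation. This proves $\rho(O_p)=0$.

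For two four-legged plaquettes, let $\mathsf A$ be the $2\times2$ matrix of amplitudes $d^\ell$. Their contribution to $\rho(O_pO_q)$ is proportional to $\overline{\tilde{\mathsf A}_{00}}\,\tilde{\mathsf A}_{11}$, where $\tilde{\mathsf A}=\mathsf M^{-1}\mathsf A\mathsf M^{-1}$. Since each flip changes $\ell$ by $\pm1$, there are three cases, up to a scalar factor in $\mathsf A$:

- The two changes are additive. Then $\mathsf A$ is an outer product of columns of $\mathsf M$, so $\tilde{\mathsf A}$ has one nonzero entry and the contribution is zero.
- $\mathsf A=\mathsf M$. The contribution is $|d|^2/|d^2-1|^2$.
- $\mathsf A$ is $\mathsf M$ with its columns exchanged. The contribution is $1/|d^2-1|^2$.

All contributions are nonnegative, and in the last two cases they are at least $c$ times the probability of the four configurations.

It remains to exclude additivity on $\mathcal W_{pq}$. The number of spin clusters is $\ell+1$. If $\sigma_q=+$, the plus arcs at $p$ are connected through $q$. By planarity the minus arcs are not connected away from $p$. Changing $\sigma_p$ from $-$ to $+$ then raises $\ell$ by one. If $\sigma_q=-$, the same change lowers $\ell$ by one. ∎

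**Proposition 6.** *Let $d\ne\pm1$, and let $\rho$ be a loop gas state that obeys (3) and has translation-invariant $\mu$. Let $\pi(R)$ be the probability that a strand runs from plaquette $0$ to the boundary of $[-R,R]^2$. Then $\pi(R)$ decays exponentially in $R$.*

*Proof.* Fix an integer $m$, chosen below, and put $\epsilon=1/(5m^2\xi)$. Suppose that $\pi(R)\ge16R^2e^{-\epsilon R}$ for arbitrarily large $R$.

Such a strand crosses one of four rectangles in the short direction. Up to translation and exchange of the axes, the rectangle is $Q=[1,R]\times[-R,R]$. The strand enters $Q$ between two sites with a common neighbor $u$ in column $0$. It leaves between two sites with a common neighbor $v$ in column $R+1$. The spins along its two sides form a plus path and a minus path.

There are $16R^2$ choices of rectangle and endpoints. For one of them the following even event $\mathcal B$ has probability at least $e^{-\epsilon R}$: the rectangle $Q$ contains a path of each sign from a neighbor of $u$ to a neighbor of $v$.

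Let $b=\lceil R/m\rceil$. Form four rows of $m$ rectangles by translating $Q$ by

$$j\,\big(v-u+(b,0)\big)+(0,3Ri),\qquad 0\le j<m,\quad 0\le i\le3 .$$

The rectangles are at mutual distance at least $b$. By repeated use of (3), all $4m$ translates of $\mathcal B$ occur with probability at least

$$e^{-4m\epsilon R}-Cm^2R^4e^{-R/m\xi}\ge e^{-R}$$

for large $R$.

Next prescribe some spins outside the rectangles. In row $i$, give the sign $(-1)^i$ to the $b+1$ sites joining each copy of $v$ to the next copy of $u$. Continue the four rows to the left, along disjoint paths of length $O(R)$ with the same signs, to four consecutive neighbors of a plaquette $p$. Give the other two neighbors of $p$ the sign of the last row. Do the same on the right with a plaquette $q$.

This produces $\mathcal W_{pq}$ with $|p-q|\ge mR$. At most $C_0R$ spins have been prescribed, where $C_0$ is independent of $m$. Finite energy and Lemma 5 give

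$$\rho(O_pO_q)\ge e^{-C_1R},$$

with $C_1$ independent of $m$. But $\rho(O_p)=0$, so (3) bounds this correlator by $Ce^{-mR/\xi}$. Choosing $m>C_1\xi$ gives a contradiction. ∎

***Absence of a gap.—*** We can now prove the Theorem. Suppose that a loop gas state $\rho$ with $d\ne\pm1$ satisfies (2), and hence (3) and (4).

Apply the even form of Proposition 4, with $\nu$ a unit translate of $\mu$ in either lattice direction. By (5), there is a sequence of sites near which $\mu$ becomes translation invariant on all local functions. Replace $\rho$ by a limit of its translates along this sequence. It is still a loop gas state obeying (3) and (4), and $\mu$ is now translation invariant.

By Proposition 6, all strands are almost surely finite, and the number $n_x$ of loops surrounding $x$ is finite. Let $\mu^+$ be the law of the spins $\sigma_x=(-1)^{n_x}$, and let $\mu^-$ be its global flip. Both are translation invariant. They arise by conditioning $\mu$ on the sign $\sigma_x(-1)^{n_x}$, so they are mutually singular. This sign is independent of $x$ and unchanged by finitely many flips. Conditioning on it is therefore conditioning on spins outside any given box, and $\mu^\pm$ are loop measures.

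We check that $\mu^+$ obeys (3) and (4) for *all* local functions. Let $\sigma_x^{(t)}$ be defined like $(-1)^{n_x}$, but counting only loops contained in $B_t(x)$. It is an even local function. A loop of diameter $R$ surrounding $x$ passes within distance $R$ of $x$, so Proposition 6 gives

$$\mu^+\big(\sigma_x^{(t)}\ne\sigma_x\big)\le Ce^{-ct}.$$

For (3), replace $\sigma$ by $\sigma^{(t)}$, with $t$ a third of the distance between the supports. This yields (3) for $\mu^+$ with a larger $\xi$. For (4), apply the even inequality to $f(\sigma^{(t)})$. Only $O(t^2)$ flips contribute, so by finite energy each side differs from its value for $f(\sigma)$ under $\mu^+$ by $O(t^2e^{-ct})$. Let $t\to\infty$.

Proposition 4, applied to $\mu^+$ and $\mu^-$, now gives $\mu^+=\mu^-$. This contradicts their mutual singularity and proves the Theorem. ∎

***Finite systems.—*** The obstruction is visible in a finite box, survives small errors in the state, and cannot be hidden by a ground-state degeneracy.

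**Corollary.** *Let $d\neq0,\pm1$, and fix $w$ and bounds on the range and strength of the interactions.*

*(a) For each $\Delta>0$ there are a box $B$ and $\epsilon>0$ with the following property. Any state obeying (2) for all operators supported in $B$ is, on $B$, at trace distance at least $\epsilon$ from every mixture of the $\psi_B^\eta$. In particular, the gap above (1) closes on growing planar patches.*

*(b) Let $\Psi_L$ be (1) on the $L\times L$ torus, with arbitrary coefficients for the four winding-parity sectors. Suppose that $\Psi_L$ is a ground state of $H_L$, with eigenvalues $E_0\le E_1\le\cdots$. Then $E_m-E_0\to0$ for every fixed $m$.*

*Proof.* (a) Otherwise take counterexamples with $B$ growing and $\epsilon\to0$. A subsequence of the states and interactions converges to a loop gas state obeying (2), contrary to the Theorem.

(b) Suppose that $E_m-E_0\ge\Delta$ along a subsequence, and pass to a limiting interaction and a limiting ground state $\rho$. Its measure $\mu$ is translation invariant with finite energy, so it has at most one infinite strand.

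We first show that every state $\rho'\le C\rho$ is a loop gas state. Fix $B=B_t$ and a collar of width $r$. If the collar has $N\le2$, the third class of loops in the proof of Lemma 1 has exactly $N/2$ members. Given such a collar configuration, the state of $\Psi_L$ on $B$ is thus a definite vector $\psi_B^\eta$. This statement is the vanishing of the expectation of a local projector, so it passes to $\rho$ and then to $\rho'$. Moreover, $\rho'(N>2)\le C\rho(N>2)\to0$ as $r\to\infty$. Hence $\rho'$ restricts on $B$ to a mixture of the $\psi_B^\eta$.

Let $H_\rho\ge0$ be the GNS Hamiltonian and $\Omega$ the cyclic vector. We use two standard facts (Theorem 6.2.4 and Proposition 5.3.19 of Ref. [15]). The vectors $A\Omega$ with $A$ local form a core for $H_\rho$, and $e^{itH_\rho}$ lies in the von Neumann algebra generated by the observables.

By the first fact and the min–max principle, $H_\rho$ has at most $m$ states below $\Delta$. By the second, $T\mapsto T\Omega$ embeds the commutant of the observables in $\ker H_\rho$, so the commutant is finite dimensional. A minimal projection in it selects an irreducible representation with a ground vector $\Omega'$, whose state satisfies $\rho'\le C\rho$. In this representation the ground space has a finite-rank projector $P$ and a gap $\Delta'>0$.

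For translates $A_x$ of a local operator, all weak limit points as $|x|\to\infty$ commute with the observables, and so are scalars. Therefore $PA_x\Omega'-\rho'(A_x)\Omega'\to0$. Any joint limit of far translates of $\rho'$ and of the interaction then obeys (2) with gap $\Delta'$. This again contradicts the Theorem. ∎

The finite range of $H$ is essential to our derivation of (4), but Proposition 6 uses only clustering, which also holds for exponentially decaying interactions [12]. Glazman, Harel and Zelesko [16] proved that, for $1\le n\le2$ and edge weight $1$, every translation-invariant Gibbs measure of the loop O($n$) model has infinitely many loops around each face. A loop measure with only finite strands is such a Gibbs measure. Thus for $w=1$, $1\le|d|\le\sqrt2$ and $d\ne\pm1$, every translation-invariant loop gas state violates (3). In this range, which contains the one studied in Ref. [6], even exponentially decaying interactions cannot produce a gap above such a state. For short loops, the construction of Ref. [9] indicates that some restriction on the range is needed.

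Our proof gives no rate at which the gap closes. It does settle which fugacities can be gapped by finite-range interactions: only the Abelian values $d=\pm1$. Non-Abelian order requires leaving the class (1), for instance by allowing strands to branch [3] or by changing the inner product [17].
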